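\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[left=1in, right=1in, top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{,\dots,}
\newcommand{\be}{\begin{equation}}
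\newcommand{\ee}{\end{equation}}
\newcommand{\hf}{\hfill$\Box$}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Sharp decay rates for degenerate semigroups]{Sharp decay rates for the derivatives of degenerate semigroups (with and without the UFG condition)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semigroup generated by a degenerate operator $V_0+\eps\sum_{i=1}^dV_i^2$. Crisan and Ottobre proved that its derivatives in the smoothing directions decay exponentially if the UFG condition holds and all the generating brackets satisfy an obtuse angle condition with a large constant $\lambda_0$. We impose the latter condition on $V_1\dd V_d$ only, with any $\lambda_0>0$, and determine the rate that it guarantees at every noise intensity. Derivatives of all orders decay, uniformly in space, at rate $\lambda_0e^{-K\eps}$, and for one fixed system the rate is at most $\lambda_0e^{-K'\eps}$ for all $\eps>0$. We also show that the UFG hypothesis can be dropped when $V_1\dd V_d$ are bounded and the drift contracts them at regular rates. Examples show that neither proviso can be omitted.

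\smallskip
\noindent{\sc AMS Classification (MSC 2020).} 60H10, 35K65, 35B40, 35H10.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_0\dd V_d$ be smooth vector fields on $\R^N$ whose partial derivatives of every positive order are bounded, and let $W^1\dd W^d$ be independent real Brownian motions. This paper concerns the Stratonovich equation
\be\label{SDE}
X^x_t=x+\int_0^tV_0(X^x_s)\,ds+\sqrt{2\eps}\sum_{i=1}^d\int_0^tV_i(X^x_s)\circ dW^i_s ,
\ee
in which the noise intensity $\eps>0$ may be small or large. Identifying vector fields with first order operators, we write its semigroup and its generator as
$$
(\cP_tf)(x)=\E f(X_t^x),\qquad \cL=V_0+\eps\sum_{i=1}^dV_i^2 .
$$
Here $f$ belongs to $C_b$, the space of bounded continuous functions.

We do not assume H\"ormander's condition. Kusuoka and Stroock \cite{KS,Kus} replaced it by the UFG condition, which asks that the brackets of the fields span a finitely generated module $\W$. They showed that $\cP_tf$ is then differentiable along $\W$, and they estimated these derivatives for small times. The study of large times was begun by Crisan and Ottobre \cite{CO}, who introduced the \emph{obtuse angle condition}
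\be\label{oac0}
(Vf)\,([V,V_0]f)\le-\lambda_0|Vf|^2\qquad\text{for all smooth }f .
\ee
Their main result \cite[Theorem 4.2]{CO}, stated for $\eps=1$, gives exponential decay of the first derivatives along $\W$ under three hypotheses: the UFG condition holds, every bracket $V$ in a generating family of $\W$ satisfies \eqref{oac0}, and $\lambda_0$ exceeds a threshold determined by the structure functions. For unbounded fields the bound is local in space.

A threshold also appears in the earlier work of Dragoni, Kontis and Zegarli\'nski \cite{DKZ} on H\"ormander operators whose drift generates dilations. Bounds of this kind were later used in \cite{CCDO} to study the equilibria of UFG diffusions. Crisan, Dobson and Ottobre \cite{CDO} let $\lambda_0$ depend on the point, under commutation hypotheses when $N>1$. Two recent papers take other routes. Xia, Xie and Zhang \cite{XXZ} deduce decay of derivatives from an assumed rate of ergodicity. Porretta and Redaelli \cite{PR} obtain exponential decay from a Lyapunov function, for additive noise propagated by a drift of cascade type.

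These works leave two questions about \eqref{oac0}. What rate of decay does it guarantee, across the whole range of noise intensities? And is the UFG condition needed alongside it? Our answers are summarized below; Section \ref{sec4} has the precise statements.

\medskip\noindent
{\bf Theorem.} {\it Suppose that \eqref{oac0} holds for $V=V_1\dd V_d$, with some $\lambda_0>0$. Suppose also that either
\begin{itemize}
\item[(a)] the UFG condition holds, or
\item[(b)] $V_1\dd V_d$ are bounded and $[V_i,V_0]=-c_iV_i$, where the smooth functions $c_i\ge\lambda_0$ are bounded together with their iterated derivatives along $V_1\dd V_d$.
\end{itemize}
Then there is $K>0$ such that, for every $\eps>0$, every $t_0>0$ and any brackets $U_1\dd U_k$ of $V_1\dd V_d$,
$$
\|U_1\cdots U_k\cP_tf\|_\infty\le C\exp\big(-\lambda_0e^{-K\eps}\,t\big)\|f\|_\infty\qquad(f\in C_b,\ t\ge t_0),
$$
with $C$ independent of $f$ and $t$. In case {\rm(a)} the brackets may involve $V_0$. Apart from the value of $K$, the rate is optimal for all $\eps>0$ simultaneously.}

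\medskip
For small noise the rate is thus $\lambda_0-O(\eps)$, and the loss of order $\eps$ can really occur. Large noise never destroys exponential decay, but it can make the rate exponentially small, although the drift contracts every direction in which the noise acts. Case (b) contains no finite generation or rank hypothesis.

The proofs start from the observation that \eqref{oac0} makes the flow of $V_0$ contract the control distance of $V_1\dd V_d$. For small $\eps$ we combine Duhamel's formula with a Bakry--\'Emery computation \cite{BE} for derivatives of high order. For large $\eps$ we follow the Hairer--Mattingly proof of Harris' theorem \cite{HM}. To obtain the right dependence on $\eps$, we first show that under \eqref{oac0} brackets with the drift are not needed for smoothing. In case (b), contraction forces long brackets to be combinations of short ones. This is a variable coefficient analogue of the classical fact that a finite dimensional Lie algebra with a contracting automorphism is nilpotent; see \cite{Sie}. The example showing optimality uses the drift induced by state dependent noise, an effect familiar in physics \cite{But}.

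Section \ref{sec2} fixes the hypotheses and notation, and Section \ref{sec3} develops the local geometry and the short time estimates. The main results and two counterexamples are in Section \ref{sec4}, and the proofs are in Section \ref{sec5}. The Appendix contains a uniform interior estimate.

\section{The UFG condition and notation}\label{sec2}

Let $\A$ be the set of nonempty words in $\{0\dd d\}$ whose first letter is not $0$. The length $\|\alpha\|$ of a word is its number of letters, zeros being counted twice. With $\ast$ denoting concatenation, put
$$
V_{[i]}=V_i,\qquad V_{[\alpha\ast i]}=[V_{[\alpha]},V_i].
$$
Let $\A^+$ consist of the words without zeros. The words of length at most $m$ in $\A$ and in $\A^+$ form the sets $\A_m$ and $\A_m^+$. We take the UFG condition in the form of \cite[Definition 2.1 and Note 2.3]{CO}, in which brackets of every length are expanded.

\begin{definition}[UFG condition]
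The UFG condition holds if, for some $m$, every $V_{[\alpha]}$, $\alpha\in\A$, can be written as $\sum_{\beta\in\A_m}\varphi_{\alpha,\beta}V_{[\beta]}$, where the $\varphi_{\alpha,\beta}$ are smooth and are bounded together with their iterated derivatives along the fields $V_{[\gamma]}$, $\gamma\in\A_m$.
\end{definition}

The coefficients that arise in case (b) are only shown to be differentiable in the smoothing directions, so we work with a weaker condition. Let $\I\subset\A$ be a finite set that contains the one-letter words, and contains $\alpha\in\A$ whenever it contains $\alpha\ast i$. For $\alpha\in\I$ and $\zeta\in\R^\I$ put
$$
Y_\alpha=V_{[\alpha]},\qquad Y_\zeta=\sum_{\alpha\in\I}\zeta_\alpha Y_\alpha,\qquad E_x=\{Y_\zeta(x):\zeta\in\R^\I\}.
$$
The orbits of the family $\{Y_\alpha\}$ will be called \emph{leaves}. By Sussmann's theorem \cite{Sus} they are immersed submanifolds; if the local flows of the $Y_\alpha$ preserve $E$, they are the maximal integral manifolds of $E$. For a function $g$ that is smooth on each leaf, set $|g|_0=0$ and
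$$
|g|_k=\sum_{j=1}^k\ \sum_{\alpha_1\dd\alpha_j\in\I}|Y_{\alpha_1}\cdots Y_{\alpha_j}g|,\qquad [g]_k=\sup_{\R^N}|g|_k .
$$
Let $\cB$ be the algebra of those $g$ which, together with all their iterated $Y$-derivatives, are bounded and continuous on $\R^N$. Let $\W$ be the $\cB$-module generated by the $Y_\alpha$. A subset of $\W$ is \emph{bounded} if the coefficients $\varphi$ of its elements can be chosen with $\|\varphi\|_\infty+[\varphi]_k$ uniformly bounded for each $k$.

\begin{definition}[Leafwise UFG condition]
The leafwise UFG condition holds if $\I$ can be chosen so that $[Y_\alpha,Y_\beta]\in\W$ and $[Y_\alpha,V_0]\in\W$ for all $\alpha,\beta\in\I$.
\end{definition}

In this case $\W$ is a Lie algebra, so it contains $V_{[\gamma]}$ for all $\gamma\in\A^+$. By the Jacobi identity, the UFG condition implies the leafwise one with $\I=\A_m$, and then $\W$ contains $V_{[\alpha]}$ for all $\alpha\in\A$. We shall often use the following consequence of the Leibniz rule.
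\begin{itemize}
\item[(R)] If $U_1\dd U_k$ lie in a bounded subset of $\W$, then $|U_1\cdots U_kg|\le C|g|_k$, and permuting the factors changes $U_1\cdots U_kg$ by at most $C|g|_{k-1}$.
\end{itemize}

\begin{definition}[OAC]
We say that the OAC holds with constant $\lambda_0>0$ if \eqref{oac0} holds for each of $V=V_1\dd V_d$.
\end{definition}

A curve is \emph{horizontal} if $\dot\gamma=\sum_{i=1}^db_iV_i(\gamma)$ for an integrable control $b$. Its length is $\int|b|$, with the smallest admissible $b$. Let $\rho(x,y)\in[0,\infty]$ be the infimum of the lengths of horizontal curves from $x$ to $y$. Since the $V_i$ are Lipschitz, weak compactness of constant speed controls shows that a finite infimum is attained and that $\rho$ is lower semicontinuous. We write
$$
\nabla_Hg=(V_1g\dd V_dg),\qquad \osc_\kappa g=\sup_{\rho(x,y)<\infty}\frac{|g(x)-g(y)|}{1+\kappa\rho(x,y)}\quad(0<\kappa\le1).
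$$
Then $\osc_1g\le\osc_\kappa g\le2\|g\|_\infty$. If $g$ is smooth on leaves, then also $\osc_1g\le\|\nabla_Hg\|_\infty$.

The flow of $V_0$ is denoted by $\phi_t$. For a local diffeomorphism $\psi$ we put $\psi^*U=(D\psi)^{-1}U\circ\psi$, and $(\phi_t)_*=\phi_{-t}^*$. Thus
\be\label{lie}
\pa_t(\phi_t)_*U=(\phi_t)_*[U,V_0]=[(\phi_t)_*U,V_0].
\ee
The Euclidean ball of radius $\eta$ about the origin is $B_\eta$. Positive constants $c,C$ may change from line to line. Unless we say otherwise, they do not depend on $\eps$, on the point, or on the function being estimated.

\section{Preliminary results: geometry of the leaves and smoothing}\label{sec3}

Throughout this section we assume the OAC and the leafwise UFG condition, although Lemma \ref{flows} uses only the latter. If $E_x=\{0\}$, the leaf of $x$ is a point and $X_t^x=\phi_tx$. All our estimates are trivial at such points, and we ignore them.

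\begin{lemma}\label{contr}
For $t\ge0$ and $1\le i\le d$ we have $(\phi_t)_*V_i=\theta_i^tV_i$, where $\theta^t_i(x)$ is Borel in $(t,x)$ and $|\theta_i^t|\le e^{-\lambda_0t}$. Consequently
$$
\rho(\phi_tx,\phi_ty)\le e^{-\lambda_0t}\rho(x,y),\qquad\|\nabla_H(g\circ\phi_t)\|_\infty\le e^{-\lambda_0t}\|\nabla_Hg\|_\infty .
$$
\end{lemma}

\begin{proof}
For fixed $x$ and $\xi$, the function $u(t)=\la\xi,(\phi_t)_*V_i(x)\ra^2$ satisfies $u'\le-2\lambda_0u$, by \eqref{lie} and the OAC. Hence $|\la\xi,(\phi_t)_*V_i(x)\ra|\le e^{-\lambda_0t}|\la\xi,V_i(x)\ra|$ for every $\xi$. This is the first assertion, if we set $\theta_i^t=0$ where $V_i$ vanishes. The others follow from the chain rule.
\end{proof}

\begin{lemma}\label{flows}
{\bf(a)} The tangent space of the leaf at $x$ is $E_x$, and $\phi_t$ maps leaves onto leaves. If $t$ ranges over a bounded interval and $U$ over a bounded subset of $\W$, then $(\phi_t)_*U$ ranges over a bounded subset of $\W$.

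{\bf(b)} The fields $Y_\alpha$ grow at most linearly. In particular every $Y_\zeta$ is complete.
\end{lemma}

\begin{proof}
{\bf(a)} Let $U$ be $V_0$ or a constant combination of the $Y_\alpha$, with local flow $\psi_t$. Write $[U,Y_\alpha]=\sum_\beta M_{\beta\alpha}Y_\beta$. Differentiation in $t$ shows that
\be\label{transport}
(\psi_t^*Y_\zeta)(x)=Y_{A(t,x)\zeta}(x),\qquad\text{where}\quad\pa_tA=A\,M(\psi_tx),\quad A(0,x)=I .
\ee
So these flows preserve $E$, and the first sentence of (a) follows from Sussmann's theorem. Up to this point we have used only the continuity of $M$.

Now take $U=V_0$. The matrices $A^{\pm1}$ are bounded, and
$$
Y_\zeta(\varphi\circ\phi_t)(x)=(Y_{A(t,x)^{-1}\zeta}\,\varphi)(\phi_tx).
$$
If $A$ has bounded, jointly continuous $Y$-derivatives up to order $k$, this formula shows that $\varphi\circ\phi_t$ has such derivatives up to order $k+1$ for every $\varphi\in\cB$. By the linear equation in \eqref{transport}, so does $A$. Induction on $k$ proves the rest of (a).

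{\bf(b)} Let $p=\max_\alpha|Y_\alpha|$, and let $\psi_s$, $0<s\le1$, be the flow of $V_i$, $0\le i\le d$. The matrices $(D\psi_s)^{\pm1}$ are bounded, so \eqref{transport} gives $p(\psi_sx)\le Cp(x)$. If $\alpha\ast i\in\I$, the function $s\mapsto\psi_s^*Y_\alpha(x)$ has derivative $-\psi_s^*Y_{\alpha\ast i}(x)$, which is $Cp(x)$-Lipschitz in $s$. Therefore
$$
|Y_{\alpha\ast i}(x)|\le Cs\,p(x)+Cs^{-1}\big(|Y_\alpha(x)|+|Y_\alpha(\psi_sx)|\big).
$$
By induction on the word, $|Y_\alpha(x)|\le\delta p(x)+C_\delta(1+|x|)$ for every $\delta>0$. Take $\delta=1/2$ and the maximum over $\alpha$.
\end{proof}

We next use exponential coordinates, as in \cite{NSW,SS}; they need not be injective. Part (b) below says that the drift can be left out of the brackets. Its proof uses a formal version of Nagano's construction of integral manifolds \cite{Nag}.

\begin{prop}\label{charts}
There is $\eta>0$ with the following property. For each $x$ there is a local diffeomorphism $\Psi_x$ from $B_{2\eta}\subset\R^r$, $r=\dim E_x$, into the leaf of $x$, with $\Psi_x(0)=x$, such that the following hold uniformly in $x$. We write $\tilde U=\Psi_x^*U$.

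{\bf(a)} The $\tilde Y_\alpha$ are bounded in every $C^k(B_{2\eta})$, and $\sum_\alpha\la\xi,\tilde Y_\alpha\ra^2\ge c|\xi|^2$. Hence $|g|_k\circ\Psi_x$ is comparable to $\sum_{j=1}^k|D^j(g\circ\Psi_x)|$, and bounded subsets of $\W$ pull back to sets bounded in every $C^k$.

{\bf(b)} For some integer $m'$, we have $\sum_{\gamma\in\A_{m'}^+}\la\xi,\tilde V_{[\gamma]}\ra^2\ge c|\xi|^2$ on $B_{2\eta}$.

{\bf(c)} For every $\ell>0$ there is $\delta>0$ such that any two points of $\overline{B}_\eta$ at distance at most $\delta$ are joined in $B_{2\eta}$ by a $\tilde V$-horizontal curve of length less than $\ell$. In particular, $\Psi_x(\overline B_\eta)$ has $\rho$-diameter at most $C$.
\end{prop}

\begin{proof}
{\bf(a)} Identify $\R^r$ isometrically with the orthogonal complement of $\{\zeta:Y_\zeta(x)=0\}$ in $\R^\I$, and let $\Pi$ be the orthogonal projection onto it. For $w\in\R^r$ let $\psi_s$ be the flow of $Y_w$, and put $\Psi_x(w)=\psi_1(x)$. The matrix in \eqref{transport} solves
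\be\label{Aw}
\pa_sA(s,w)=A(s,w)\sum_\alpha w_\alpha M_\alpha(\Psi_x(sw)),
\ee
where the $M_\alpha$ have entries in $\cB$. So $A=I+O(|w|)$. Put $\bar A=\int_0^1A\,ds$. Variation of constants and \eqref{transport} give
$$
D\Psi_x(w)v=D\psi_1(x)\,Y_{\Pi\bar A(w)v}(x),\qquad Y_\zeta(\Psi_xw)=D\psi_1(x)\,Y_{\Pi A(1,w)\zeta}(x).
$$
Hence $\Psi_x$ is a local diffeomorphism into the leaf on a ball independent of $x$, and there
\be\label{pull}
\tilde Y_\zeta(w)=\big(\Pi\bar A(w)|_{\R^r}\big)^{-1}\Pi A(1,w)\zeta=\Pi\zeta+O(|w||\zeta|).
\ee
On a small enough ball this gives the $C^0$ bound and the lower bound. Suppose the $\tilde Y_\alpha$ are bounded in $C^k$. The coordinate fields are then combinations of the $\tilde Y_\alpha$ with coefficients bounded in $C^k$. So $\varphi\circ\Psi_x$ is bounded in $C^{k+1}$ for each $\varphi\in\cB$. By \eqref{Aw} and \eqref{pull}, the $\tilde Y_\alpha$ are bounded in $C^{k+1}$.

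{\bf(b)} By (a) it is enough to prove the bound at $w=0$ and then decrease $\eta$. If it fails, there are points $x_n$, with a common $r$, and unit vectors $\xi_n\to\xi$ such that $\la\xi_n,\Psi_{x_n}^*V_{[\gamma]}(0)\ra\to0$ for every $\gamma\in\A^+$. The fields $\Psi_{x_n}^*(\phi_t)_*Y_\alpha$, $t\in[0,1]$, and their $t$-derivatives are bounded in every $C^k$, by \eqref{lie} and Lemma \ref{flows}. Along a subsequence the fields converge in $C^\infty$, uniformly in $t$, to limits $\bar Y_\alpha(t)$. For words in $\I$, for $1\le i\le d$ and for all $\xi'\in\R^r$,
\be\label{limit}
\bar Y_{\alpha\ast i}=[\bar Y_\alpha,\bar Y_i],\qquad\bar Y_{\alpha\ast0}=\pa_t\bar Y_\alpha,\qquad|\la\xi',\bar Y_i(t)\ra|\le|\la\xi',\bar Y_i(0)\ra| .
\ee
The inequality holds at every point and comes from Lemma \ref{contr}. Let $\mathfrak g$ be the Lie algebra generated by $\bar Y_1(0)\dd\bar Y_d(0)$, and let $F$ be the space of values of $\mathfrak g$ at the origin. Then $F\perp\xi$.

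Choose $U_1\dd U_l\in\mathfrak g$ whose values at the origin form a basis of $F$. Let $\psi_s=e^{s_1U_1}\circ\dots\circ e^{s_lU_l}$, and let $S$ be the submanifold $\{\psi_s(0):|s|\text{ small}\}$. For $U\in\mathfrak g$, all Taylor coefficients at $s=0$ of $(\psi_s^*U)(0)$ lie in $F$. The same holds for
$$
e_j(s):=D\psi_s(0)^{-1}\pa_{s_j}\psi_s(0)=\big((e^{s_{j+1}U_{j+1}}\circ\dots\circ e^{s_lU_l})^*U_j\big)(0),
$$
and the $e_j(0)$ form a basis of $F$. So the distance from $(\psi_s^*U)(0)$ to the span of the $e_j(s)$ vanishes to infinite order at $s=0$. In other words, $U$ is tangent to $S$ to infinite order at the origin.

Take local coordinates $(w',w'')$ in which $S=\{w''=0\}$. Let $\mathcal T$ be the space of smooth fields whose $w''$-component, restricted to $S$, vanishes to infinite order at the origin. (If $l=0$, these are the fields that vanish at the origin.) Then $\mathcal T$ is a Lie algebra, it is closed in $C^\infty$, and it contains $\mathfrak g$. The inequality in \eqref{limit} gives $\bar Y_i(t)\in\mathcal T$ for all $t\in[0,1]$. The two identities then give $\bar Y_\alpha(t)\in\mathcal T$ for all $\alpha\in\I$. Thus the values of all the $\bar Y_\alpha(0)$ at the origin lie in $F\ne\R^r$, contradicting (a).

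{\bf(c)} Otherwise there are charts and pairs $w_n,w_n'\to w$ that cannot be so joined. We may assume that the fields $\tilde V_i$ converge in $C^\infty$ to fields $\bar V_i$, which are bracket generating by (b). The usual proof of the Chow--Rashevskii theorem \cite[Chapter 3]{ABB} provides a map $s\mapsto e^{s_j\bar V_{i_j}}\circ\dots\circ e^{s_1\bar V_{i_1}}(w)$ and a point $s^*$, with $\sum|s^*_i|$ as small as we wish, at which this map is a submersion with value $w$. The corresponding maps for the $n$-th chart, started from $w_n$, converge to it in $C^1$. For large $n$, their images of a small neighbourhood of $s^*$ therefore contain $w_n'$. This is a contradiction.
\end{proof}

By (c), the oscillation of $g\circ\Psi_x$ on $B_\eta$ is at most $C\|\nabla_Hg\|_\infty$. Euclidean interpolation on $B_\eta$ and (a) then give
\be\label{interp}
[g]_{k-1}\le\delta[g]_k+C_{k,\delta}\|\nabla_Hg\|_\infty\qquad\text{for every }\delta>0 .
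\ee
The next lemma takes the place of an obtuse angle condition on the brackets.

\begin{lemma}\label{allcontr}
There is $T>0$ such that $\sum_\alpha|((\phi_T)_*Y_\alpha)g|^2\le\frac14\sum_\alpha|Y_\alpha g|^2$ pointwise, for every $g$ smooth on leaves.
\end{lemma}

\begin{proof}
Give $E_x$ the norm $\|v\|=\min\{|\zeta|:Y_\zeta(x)=v\}$, and put $\nu(n)=\sup_x\|D\phi_n|_{E_x}\|$. This is finite by \eqref{transport}, and submultiplicative. By duality it suffices to show that $\Lambda=\lim n^{-1}\log\nu(n)$ is negative. Suppose that $\Lambda\ge0$, and put $\Lambda'=\Lambda+\lambda_0/4$.

Let $G_x(w)$ be the image of $0$ under the time one flow of $\Psi_{\phi_1x}^*(\phi_1)_*Y_w$. On some ball $B_{\eta'}$ these maps are defined and bounded in $C^2$, uniformly in $x$. They satisfy $G_x(0)=0$ and $\Psi_{\phi_1x}\circ G_x=\phi_1\circ\Psi_x$. Let $\Omega_x$ be the set of endpoints of $\tilde V$-horizontal curves from $0$ of length less than $\ell$, where $\ell$ is so small that $\Omega_x\subset B_{\eta'}$ for all $x$. By Proposition \ref{charts}(c), $\Omega_x$ contains a fixed ball $\overline B_\delta$.

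By Lemma \ref{contr}, $G_x$ shortens horizontal curves by a factor $e^{-\lambda_0}$ at least. Hence $G_x^n=G_{\phi_{n-1}x}\circ\dots\circ G_x$ maps $\Omega_x$ into $\Omega_{\phi_nx}$, and on $\Omega_x$
$$
|G_x^n|\le Ce^{-\lambda_0n},\qquad\|DG_x^n\|\le C\nu(n)\le Ce^{\Lambda'n}.
$$
The chain rule gives $\|D^2G_x^n\|\le C\sum_{j<n}e^{\Lambda'(n-j)}e^{2\Lambda'j}\le Ce^{2\Lambda'n}$ there. By Taylor's formula, for $0<s\le\delta$,
$$
\nu(n)\le C\sup_x\|DG_x^n(0)\|\le C\big(s^{-1}e^{-\lambda_0n}+se^{2\Lambda'n}\big).
$$
The choice $s=\delta e^{-(\Lambda'+\lambda_0/2)n}$ yields $\Lambda\le\Lambda'-\lambda_0/2<\Lambda$, which is absurd.
\end{proof}

We now compare the diffusion with the flow of its drift.

\begin{prop}\label{moves}
{\bf(a)} There is $h_0\in(0,1]$ such that $\E\rho(X_t^x,\phi_tx)\le2$ for $t\le h_0/(1+\eps)$. For all $t\ge0$ we have $\E\rho(X_t^x,\phi_tx)\le C(1+\eps)$.

{\bf(b)} There is $\ell_0>0$ with the following property. For every $\ell>0$ there is $h_1\in(0,1]$, independent of $\eps$, such that for $h=h_1/(1+\eps)$ and $\rho(x,y)\le\ell_0$,
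$$
\PP\big(\rho(X_h^x,\phi_hy)\le\ell\big)\ge\tfrac14\exp\big(-\ell_0^2/(2\eps h)\big).
$$
\end{prop}

\begin{proof}
The fields
\be\label{moving}
U_i(t)=\Psi_x^*\phi_t^*V_i,\qquad0\le t\le1,
\ee
and their $t$-derivatives are uniformly bounded in every $C^k$. Let $dZ=\sqrt{2\eps}\sum_iU_i(t,Z)\circ dW^i$ with $Z_0=0$, and let $T_\eta$ be the exit time of $Z$ from $B_\eta$. By pathwise uniqueness, $X_t^x=\phi_t\Psi_x(Z_t)$ for $t\le T_\eta\wedge1$.

{\bf(a)} For $h=h_0/(1+\eps)$ we have $\E\sup_{t\le h\wedge T_\eta}|Z_t|^2\le Ch_0$. If $h_0$ is small, Proposition \ref{charts}(c) and Lemma \ref{contr} show that, with probability at least $1/2$, $\rho(X_t^x,\phi_tx)\le1$ for all $t\le h$. Put $T_0=0$ and
$$
T_{j+1}=\inf\{t>T_j:\rho(X^x_t,\phi_{t-T_j}X^x_{T_j})>1\}.
$$
For $t\le h$ the strong Markov property gives $\PP(T_j<t)\le2^{-j}$. On $\{T_j\ge t\}$ we have $\rho(X_t^x,\phi_tx)\le j$, by lower semicontinuity, the triangle inequality and Lemma \ref{contr}. This proves the first bound. Cutting $[0,t]$ into steps of length $h$, starting from the right, gives $\E\rho(X_t^x,\phi_tx)\le2\sum_{j\ge0}e^{-\lambda_0jh}\le C(1+\eps)$ for all $t$.

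{\bf(b)} Choose $\ell_0$ so that $\tilde V$-horizontal curves from $0$ of length at most $\ell_0$ stay in $B_{\eta/2}$. A minimizing curve from $x$ to $y$ lifts to a curve $\gamma$ on $[0,h]$ with
$$
\gamma_0=0,\qquad\Psi_x(\gamma_h)=y,\qquad\dot\gamma=\sum_ib_i\tilde V_i(\gamma),\qquad|b|\le\ell_0/h .
$$
By Lemma \ref{contr}, $\tilde V_i$ is a multiple of $U_i(t)$ by a factor of modulus at most $1$. Girsanov's theorem therefore gives a probability $\Q$ under which $Z$ has the additional drift $\sum_ib_i\tilde V_i(Z)$ until $h\wedge T_\eta$, and for which $\E(d\Q/d\PP)^2\le\exp(\ell_0^2/(2\eps h))$. Since $\int_0^h|b|\le\ell_0$, Gronwall's lemma gives $\E_\Q\sup_{t\le h\wedge T_\eta}|Z_t-\gamma_t|^2\le Ch_1$. For small $h_1$ the event in the statement thus has $\Q$-probability at least $1/2$, again by Proposition \ref{charts}(c) and Lemma \ref{contr}. The Cauchy--Schwarz inequality completes the proof.
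\end{proof}

\begin{prop}\label{smooth}
There is $\tau_0>0$ such that, for $0<\tau\le\tau_0/(1+\eps)$ and $g\in C_b$, the function $\cP_\tau g$ is smooth on leaves and
$$
[\cP_\tau g]_k\le C\osc_1g .
$$
For given vector fields, $C$ depends only on $k$ and on a positive lower bound for $\eps\tau$.
\end{prop}

\begin{proof}
Choose $\tau_0\le h_0$ so small that, for $t\le\tau_0$, the fields \eqref{moving} satisfy the inequality in Proposition \ref{charts}(b) with constant $c/2$. Let $g_t$ be a smooth solution of $\pa_tg_t=\cL g_t$ and let $a\in\R$. Then $v(s,w)=g_{\tau-s}(\phi_s\Psi_xw)-a$ solves $\pa_sv=-\eps\sum_iU_i(s)^2v$. After reversing and rescaling time, Lemma \ref{interior} gives
\be\label{local}
|g_\tau|_k(x)\le C\sup_{0\le s\le\tau,\ w\in B_\eta}|g_{\tau-s}(\phi_s\Psi_xw)-a| .
\ee

To apply this to $\cP_tg$, cut off $V_0\dd V_d$ outside $B_R$, and approximate $g$ boundedly and locally uniformly by functions $g^R\in C_c^\infty$. The resulting solutions $g_t^R$ are smooth and satisfy $\pa_tg^R_t=\cL g^R_t$ in $B_R$. They converge to $\cP_tg$ locally uniformly, because the It\^o coefficients of \eqref{SDE} grow at most linearly. The points $\phi_s\Psi_xw$ stay bounded when $x$ does. So \eqref{local}, applied to differences, shows that all $Y$-derivatives of $g_t^R$ converge locally uniformly on $(0,\infty)\times\R^N$. Hence $\cP_tg$ is smooth on leaves and satisfies \eqref{local}.

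Finally take $a=g(\phi_\tau x)$. By Proposition \ref{moves}(a) and Lemma \ref{contr}, the supremum in \eqref{local} is at most $(3+\sup_w\rho(x,\Psi_xw))\osc_1g\le C\osc_1g$.
\end{proof}

\section{Main results: long time behaviour of the derivatives}\label{sec4}

\begin{theorem}\label{main}
Assume the OAC with constant $\lambda_0>0$ and the UFG condition, or just the leafwise UFG condition. There is $K>0$, depending only on the vector fields and $\lambda_0$, with the following property. For every $\eps>0$, $t_0>0$, $k\ge1$ and $U_1\dd U_k\in\W$ there is a constant $C_*$, which may depend on all these data, such that
\be\label{decay}
|U_1\cdots U_k\cP_tf(x)|\le C_*\exp\big(-\lambda_0e^{-K\eps}\,t\big)\|f\|_\infty
\ee
for all $f\in C_b$, $x\in\R^N$ and $t\ge t_0$.
\end{theorem}

On the set where $V_i\ne0$, the OAC says exactly that $[V_i,V_0]=-c_iV_i$ for a function $c_i\ge\lambda_0$. When these functions are regular, finite generation reduces to a growth condition.

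\begin{theorem}\label{auto}
Suppose that $[V_i,V_0]=-c_iV_i$ for $1\le i\le d$, where the $c_i\ge\lambda_0>0$ are smooth on $\R^N$ and are bounded together with their iterated derivatives along $V_1\dd V_d$. The following are equivalent:
\begin{itemize}
\item[i)] there is $q\ge0$ such that $\sup_x(1+|x|)^{-q}|V_{[\gamma]}(x)|<\infty$ for each $\gamma\in\A^+$;
\item[ii)] the leafwise UFG condition holds.
\end{itemize}
Under {\rm i)} one can take $\I=\A_m^+$ for any $m\ge1$ with $(m+1)\lambda_0>(q+1)L$, where $L>0$ is a Lipschitz constant of $V_0$. In particular, if $V_1\dd V_d$ are bounded, then \eqref{decay} holds with no further hypothesis.
\end{theorem}

The rate in \eqref{decay} has the right form over the whole range of $\eps$.

\begin{theorem}\label{sharp}
Let $\lambda_0>0$. There are a linear field $V_0$ and bounded fields $V_1\dd V_4$ on $\R^5$, and a constant $K'>0$, such that:
\begin{itemize}
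\item[i)] the UFG condition holds with $m=1$, and the hypotheses of Theorem \ref{auto} hold with constant $\lambda_0$;
\item[ii)] for every $\eps>0$ there are $f\in C_b$ and a ball $B$ with
$$
\limsup_{t\to\infty}\ \exp\big(\lambda_0e^{-K'\eps}\,t\big)\sup_B|\nabla_H\cP_tf|>0 .
$$
\end{itemize}
\end{theorem}

\begin{note}
With $\eps=1$, Theorem \ref{main} gives the exponential decay asserted in \cite[Theorem 4.2]{CO}. It needs neither the threshold on $\lambda_0$ nor condition \eqref{oac0} for the brackets, and it holds for derivatives of all orders, uniformly in space even for unbounded fields.

By a change of time, the operator $aV_0+\sum_iV_i^2$ has decay rate at least $a\lambda_0e^{-K/a}$ for all $a>0$, and at most $a\lambda_0e^{-K'/a}$ in the example of Theorem \ref{sharp}. That theorem also shows that no positive rate can be given in terms of $\lambda_0$, $N$, $d$ and $m$ alone. We do not determine the best value of $K$ for a given system. \hf
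\end{note}

The OAC by itself does not imply \eqref{decay}. In the next two examples $\eps=1$, $f_n=e^{-nw^2}$, and $g$ is a smooth nondecreasing function that vanishes exactly on $(-\infty,0]$.

\begin{example}[Bounded fields, irregular $c_i$]
For $(y,z,w)\in\R^2\times\R\times\R$ let
$$
V_0=-y\cdot\nabla_y-w\pa_w,\qquad V_1=\pa_{y_1},\qquad V_2=\pa_{y_2},\qquad V_3=g(\sin z-|y|^2)\pa_w .
$$
Since $[V_3,V_0]=-V_3-2|y|^2g'(\sin z-|y|^2)\pa_w$, the OAC holds with $\lambda_0=1$. Start from $(y,z,0)$ with $0<z<1$. Given the Ornstein--Uhlenbeck process $(y_s)$, the variable $w_t$ is centred Gaussian. Its variance is zero exactly when $(y_s)_{s\le t}$ avoids the disc $\{|y|^2<\sin z\}$. So $\lim_n\cP_tf_n(y,z,0)$ is the probability of this event. It is $0$ for $y=0$. For $y\ne0$ it tends to $1$ as $z\downarrow0$, because points are polar. Hence, for every $t>0$, there is no bound for $V_1\cP_tf$ near the origin in terms of $\|f\|_\infty$. \hf
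\end{example}

\begin{example}[Constant $c_i$, unbounded fields]
For $(y,z,w)\in\R^3\times\R\times\R$ let
$$
V_0=z\pa_z-w\pa_w,\qquad V_j=z\pa_{y_j}\quad(j=1,2,3),\qquad V_4=g(1-|y|^2)\pa_w .
$$
Here $c_i\equiv1$. As before, $\lim_n\cP_tf_n(y,1,0)$ is the probability that $(y_s)_{s\le t}$ avoids the open unit ball. Now $(y_s)$ is a time-changed three dimensional Brownian motion. For every $t$ the limit is therefore $0$ at $y=0$ and at least $1/2$ at $|y|=2$, so \eqref{decay} fails with any positive rate. \hf
\end{example}

\subsection{Decay of the semigroup}
By Proposition \ref{charts}(c), $\rho$ is finite on each leaf. Integrating \eqref{decay} along horizontal curves gives the following bound in total variation.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, if $x$ and $y$ lie on the same leaf, then
$$
|\cP_tf(x)-\cP_tf(y)|\le C_*\,\rho(x,y)\exp\big(-\lambda_0e^{-K\eps}\,t\big)\|f\|_\infty\qquad(f\in C_b,\ t\ge1),
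$$
with $C_*$ independent of $x$, $y$, $f$ and $t$.
\end{corollary}

\section{Proofs of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f_t=\cP_tf$. By (R) and Proposition \ref{smooth}, it is enough to prove
\be\label{goal}
\osc_1f_t\le C_\eps e^{-\lambda t}\|f\|_\infty\qquad(t\ge0)
\ee
with $\lambda\ge\lambda_0e^{-K\eps}$. In Steps 1 and 2 we find $\eps_0$ and $K_0$, with $K_0\eps_0\le\lambda_0/2$, such that \eqref{goal} holds with $\lambda=\lambda_0-K_0\eps$ for $\eps\le\eps_0$. In Step 3 we prove it with $\lambda=ce^{-C\eps}$ for $\eps\ge\eps_0$. On their respective ranges, both rates are at least $\lambda_0e^{-K\eps}$ if $K$ is large.

\smallskip
\emph{Step 1: derivatives of high order, for small noise.}
Take $T$ from Lemma \ref{allcontr}. For $\iota=(s,\alpha)\in[0,T]\times\I$ put $Z_\iota=(\phi_s)_*Y_\alpha$, and let $d\iota$ be the product of Lebesgue and counting measure. The fields $Z_\iota$ and $[Z_\iota,V_0]$ form a bounded subset of $\W$. By \eqref{transport}, $\int|Z_\iota g|^2d\iota$ is comparable to $\sum_\alpha|Y_\alpha g|^2$. By \eqref{lie} and Lemma \ref{allcontr} there is $\mu>0$ such that
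\be\label{sumoac}
\int(Z_\iota g)([Z_\iota,V_0]g)\,d\iota=\frac12\sum_\alpha\big(|Z_{(T,\alpha)}g|^2-|Y_\alpha g|^2\big)\le-\mu\int|Z_\iota g|^2d\iota .
\ee
Fix $k\ge3$ with $k\mu\ge4\lambda_0$. Write $D=Z_{\iota_1}\cdots Z_{\iota_k}$ and $\Gamma(g)=\int|Dg|^2$, the integral being over $\iota_1\dd\iota_k$. Then $\Gamma(g)\le C|g|_k^2$ and
\be\label{equiv}
|g|_k\le C\big(\Gamma(g)^{1/2}+|g|_{k-1}\big).
\ee
To see \eqref{equiv}, replace the factors $Y_\alpha$ by factors $Z_\iota$ one at a time, after moving each to the leftmost position by (R).

Let $u$ be a smooth solution of $\pa_tu=\cL u$, and put $Q=\sum_i\int|V_iDu|^2$. Then
$$
(\pa_t-\cL)\Gamma(u)=-2\eps Q+2\int(Du)\,[D,V_0]u+2\eps\sum_i\int(Du)\big([D,V_i]V_i+V_i[D,V_i]\big)u .
$$
The commutator $[D,V_0]$ is a sum of $k$ terms, in the $j$-th of which $Z_{\iota_j}$ is replaced by $[Z_{\iota_j},V_0]$. Move the $j$-th factor to the left, in this term and in $D$, and apply \eqref{sumoac}. This gives
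$$
2\int(Du)\,[D,V_0]u\le-2k\mu\Gamma(u)+C|u|_k|u|_{k-1}.
$$
By (R) and \eqref{equiv}, $|V_iu|_k\le C(Q^{1/2}+|u|_k)$. So the last sum is at most $C\eps|u|_k(Q^{1/2}+|u|_k)\le\eps Q+C\eps|u|_k^2$. Using \eqref{equiv} and Young's inequality, we find that for all small enough $\eps$
$$
(\pa_t-\cL)\Gamma(u)\le-4\lambda_0\Gamma(u)+C|u|_{k-1}^2 .
$$

By Proposition \ref{smooth}, $\sup_{t\ge1}[f_t]_k\le C_\eps\|f\|_\infty$. Apply the last inequality to the approximations $f_t^R$ from the proof of that proposition, and use It\^o's formula up to the exit time from a fixed ball. Let $R\to\infty$, and then let the ball grow. We obtain, for $t\ge1$,
\be\label{high}
\|\Gamma(f_t)\|_\infty\le e^{-4\lambda_0(t-1)}\|\Gamma(f_1)\|_\infty+C\int_1^te^{-4\lambda_0(t-s)}[f_s]_{k-1}^2\,ds .
\ee

\smallskip
\emph{Step 2: the rate for small noise.}
For $0\le\lambda<\lambda_0$ and $t\ge1$ consider the finite quantities
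$$
H=\sup_{1\le s\le t}e^{\lambda s}[f_s]_k,\qquad J=\sup_{1\le s\le t}e^{\lambda s}\|\nabla_Hf_s\|_\infty .
$$
From \eqref{high} and \eqref{equiv} we get $H\le C[f_1]_k+C\sup_{1\le s\le t}e^{\lambda s}[f_s]_{k-1}$. By \eqref{interp},
\be\label{HJ}
H\le C_1([f_1]_k+J).
\ee
Next, the same approximation justifies Duhamel's formula
$$
f_t=f_1\circ\phi_{t-1}+\eps\int_1^t\sum_i(V_i^2f_s)\circ\phi_{t-s}\,ds
$$
and its differentiation along $V_1\dd V_d$. Since $k\ge3$, Lemma \ref{contr} gives
\be\label{JH}
J\le C_2[f_1]_k+\frac{C_2\,\eps}{\lambda_0-\lambda}\,H .
\ee
The constants $C_1,C_2$ do not depend on $t$, $\lambda$ or $\eps$. Put $K_0=2C_1C_2$, and choose $\eps_0\le\lambda_0/(2K_0)$ small enough for Step 1. For $\eps\le\eps_0$ and $\lambda=\lambda_0-K_0\eps$, the bounds \eqref{HJ} and \eqref{JH} yield $J\le C[f_1]_k$. As $\osc_1f_t\le\min\{2\|f\|_\infty,\|\nabla_Hf_t\|_\infty\}$, this proves \eqref{goal}.

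\smallskip
\emph{Step 3: the rate for $\eps\ge\eps_0$.}
Let $\tau=\tau_0/(1+\eps)$. Since $\eps\tau$ is bounded below, Proposition \ref{smooth} gives
\be\label{lip}
|\cP_\tau g(x)-\cP_\tau g(y)|\le C_3\,\rho(x,y)\osc_\kappa g\qquad(0<\kappa\le1),
\ee
with $C_3$ independent of $\eps$. Take $\ell=\min\{\ell_0/2,1/(4C_3)\}$ and the corresponding $h=h_1/(1+\eps)$ in Proposition \ref{moves}(b). The probability there is at least some $p\in(0,1)$ that does not depend on $\eps\ge\eps_0$. Let $\Delta=C(1+\eps)\ge1$ be the bound in Proposition \ref{moves}(a). Let $n$ be the least integer with $n\ell_0/2\ge16\Delta$ and $e^{-\lambda_0nh}\le1/2$, and put
$$
\omega=p^{2n},\qquad\kappa=\frac{\omega}{16\Delta},\qquad t_*=nh+\tau .
$$
Then $n\le C(1+\eps)$, so $\omega\ge ce^{-C\eps}$ and $t_*\le C$. We claim that
\be\label{harris}
\osc_\kappa\cP_{t_*}g\le(1-\omega/8)\osc_\kappa g\qquad(g\in C_b).
\ee
Iterating \eqref{harris} gives \eqref{goal} with $\lambda=\omega/(8t_*)\ge ce^{-C\eps}$, as required.

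To prove the claim, let $\osc_\kappa g\le1$ and $\rho=\rho(x,y)<\infty$. Apply Proposition \ref{moves}(b) to the point at distance $\min\{\rho,\ell_0\}$ from $x$ on a minimizing curve to $y$. With probability at least $p$,
$$
\rho(X_h^x,\phi_hy)\le\ell+(\rho-\ell_0)^+\le\max\{\ell,\rho-\ell_0/2\}.
$$
If $\rho\le16\Delta$, the Markov property gives $\PP(\rho(X_{nh}^x,\phi_{nh}y)\le\ell)\ge p^n$. This also applies to the process started at $y$. Let $X,X'$ be independent copies of $X_{nh}^x,X_{nh}^y$, and let $\mathcal E=\{\rho(X,X')\le2\ell\}$. We have shown that $\PP(\mathcal E)\ge\omega$ when $\rho\le16\Delta$.

The difference $|\cP_\tau g(X)-\cP_\tau g(X')|$ is at most $1/2$ on $\mathcal E$, by \eqref{lip}. It is always at most $1+\kappa(\rho(X,X')+2\Delta)$, and $\E\rho(X,X')\le\rho/2+2\Delta$. Hence
$$
|\cP_{t_*}g(x)-\cP_{t_*}g(y)|\le1-\tfrac12\PP(\mathcal E)+\kappa\big(\tfrac12\rho+4\Delta\big).
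$$
If $\rho\le16\Delta$, the right side is at most $1-\omega/4+\kappa\rho/2$. If $\rho>16\Delta$, it is at most $1+\frac34\kappa\rho$, and $\kappa\rho>\omega$. In both cases it is at most $(1-\omega/8)(1+\kappa\rho)$, which proves \eqref{harris}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
If ii) holds, every $V_{[\gamma]}$ with $\gamma\in\A^+$ lies in $\W$, and Lemma \ref{flows}(b) gives i) with $q=1$.

Assume i). Put $h_i^t=\int_0^tc_i\circ\phi_s\,ds\ge\lambda_0t$. By \eqref{lie},
\be\label{hh}
\phi_t^*V_i=e^{h_i^t}V_i,\qquad V_i(g\circ\phi_t)=e^{-h_i^t}(V_ig)\circ\phi_t .
\ee
In this proof, a derivative means an iterated derivative along $V_1\dd V_d$. We claim that, for $k\ge1$, the derivatives of order $k$ of $c_i\circ\phi_t$ are bounded by $C_ke^{-\lambda_0t}$. It follows that those of $h_i^t$ are bounded and converge uniformly as $t\to\infty$. Indeed, by \eqref{hh}, a derivative of order $k$ of $c_i\circ\phi_t$ is a finite sum of products of three kinds of factor: at least one exponential $e^{-h_j^t}$; derivatives of the $h_j^t$ of orders between $1$ and $k-1$; and a derivative of $c_i$ composed with $\phi_t$. The claim follows by induction on $k$.

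For functions $a,b$ and vector fields $U,V$ we have
$$
[e^aU,e^bV]=e^{a+b}\big([U,V]+(Ub)V-(Va)U\big).
$$
By induction, for $\gamma=(i_1\dd i_k)\in\A^+$,
\be\label{key}
e^{-(h_{i_1}^t+\dots+h_{i_k}^t)}\,\phi_t^*V_{[\gamma]}=V_{[\gamma]}+\sum_{\beta\in\A_{k-1}^+}b_{\gamma,\beta}^tV_{[\beta]},
\ee
where each $b^t_{\gamma,\beta}$ is a fixed polynomial in derivatives of positive order of the $h_j^t$. Let $\mathcal C$ be the algebra of uniform limits of sequences of bounded smooth functions whose derivatives are all bounded and uniformly convergent. Then $b^t_{\gamma,\beta}$ has a limit $b^\infty_{\gamma,\beta}\in\mathcal C$.

Fix $x$. Since $\|D\phi_t(x)^{-1}\|\le e^{Lt}$ and $|\phi_tx|=O(e^{Lt})$, the left side of \eqref{key} at $x$ is $O(e^{((q+1)L-k\lambda_0)t})$. For $k>m$ it tends to zero, and therefore
$$
V_{[\gamma]}=-\sum_{\beta\in\A_{k-1}^+}b_{\gamma,\beta}^\infty V_{[\beta]} .
$$
By induction on $k$, every $V_{[\gamma]}$, $\gamma\in\A^+$, is a combination of the $Y_\alpha$, $\alpha\in\I=\A_m^+$, with coefficients in $\mathcal C$. So is $[Y_\alpha,Y_\beta]$, by the Jacobi identity. So is $[Y_\alpha,V_0]$, as we see by differentiating \eqref{key} at $t=0$.

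It remains to check that $\mathcal C\subset\cB$. The coefficients just found are continuous. The first paragraph of the proof of Lemma \ref{flows} therefore shows that the $Y_\alpha$ span the tangent spaces of the leaves. Each $Y_\alpha$ is a noncommutative polynomial in $V_1\dd V_d$, so all the $Y$-derivatives of a sequence defining an element of $\mathcal C$ converge uniformly. The sequence thus converges in $C^\infty$ locally on every leaf, and its limit lies in $\cB$. This proves ii).

If $V_1\dd V_d$ are bounded, then i) holds with $q=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Multiplying $V_0$ by $\lambda_0$ and the other fields by $\sqrt{\lambda_0}$ only changes the time scale, so we take $\lambda_0=1$. We construct one system for large noise and one for small noise, and then form their product.

Both systems have two diffusion fields $V_\pm=a_\pm(\pa_y\pm\pa_x)$, with $a_\pm$ bounded away from zero. In terms of $\mathsf p=a_+^2+a_-^2$ and $\mathsf q=a_+^2-a_-^2$,
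\be\label{S}
\mathcal S:=V_+^2+V_-^2=\mathsf p(\pa_x^2+\pa_y^2)+2\mathsf q\,\pa_x\pa_y+\tfrac12(\mathsf p_x+\mathsf q_y)\pa_x+\tfrac12(\mathsf p_y+\mathsf q_x)\pa_y .
\ee
The drift will be linear and diagonal, and every $V_0^ja_\pm$, $j\ge0$, will be bounded together with all its partial derivatives. The functions with this property form an algebra that is stable under $\pa_x$, $\pa_y$ and $V_0$ and contains $1/a_\pm$. Hence the UFG condition holds with $m=1$, and the functions $c_\pm$ computed below have the regularity required in Theorem \ref{auto}.

Moreover $\mathsf p$ will be even and $\mathsf q$ odd in $x$, so that $\cL$ commutes with the reflection $x\mapsto-x$. If $f$ is odd in $x$, then $\cP_tf$ vanishes on $\{x=0\}$. Writing $T_0$ for the hitting time of this set, we get
\be\label{odd}
\cP_tf=\E[f(X_t);\,t<T_0].
\ee
Since $\pa_x$ is a bounded combination of $V_\pm$, a lower bound for $\cP_tf$ at one point gives a proportional lower bound for $\sup_B|\nabla_H\cP_tf|$, for a suitable ball $B$.

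\smallskip
\emph{Step 1: large noise.}
On $\R^3$ let $V_0=2(z\pa_z-x\pa_x-y\pa_y)$. Fix a nonzero $\chi\in C_c^\infty((1,e))$, a function $\chi_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and a smooth odd nondecreasing $\sigma$ equal to $1$ on $[1,\infty)$. For $e^n\le z<e^{n+1}$, $n\ge0$, put
$$
\hat z=ze^{-n},\qquad\vartheta=\hat zy,\qquad s=\delta\chi(\hat z)\chi_0(y/z),
$$
where $\delta>0$ is small. For $z<1$ put $s=0$. Define $a_\pm>0$ by
$$
\mathsf p=2+s\cos\vartheta,\qquad\mathsf q=-\sigma(x)\big(4s\sin\vartheta+\tfrac34s^2\sin2\vartheta\big).
$$
On the support of $s$ the ratio $y/z$ is bounded, and hence so are all partial derivatives of $\vartheta$ of positive order. Also $V_0\vartheta=0$, $V_0\hat z=2\hat z$ and $V_0(y/z)=-4y/z$. Thus $a_\pm$ have the regularity announced, and $c_\pm=2+V_0\log a_\pm=2+O(\delta)$. We fix $\delta$ so small that $c_\pm\ge1$.

Let $\psi=-\hat z^{-1}s\cos\vartheta$. Both $\psi$ and $V_0\psi$ are bounded. In the region $\mathcal O=\{x>1,\ |y|<z\}$ we have $\psi_y=s\sin\vartheta$, and \eqref{S} gives
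\be\label{ratchet}
\mathcal S(x+\psi)=\tfrac12\mathsf q_y+\mathsf p\,\psi_{yy}+\tfrac12\mathsf p_y\psi_y=\tfrac14\hat zs^2 .
\ee
Put $b=\frac14\delta^2\int_0^{1/2}e^{4t}\chi(e^{2t})^2dt>0$ and, for a large constant $C_4$,
$$
\mathcal G=\{(x,y,e^n):\ x\ge b\eps/e,\ \ |y|\le e^n/2,\ \ n\in\mathbb N,\ \ e^n\ge C_4\eps\}.
$$
Start the process in $\mathcal G$, so that $z_t=e^{n+2t}$. For $t\le1/2$, until the process leaves $\mathcal O$, It\^o's formula and \eqref{ratchet} give
$$
e^{2t}x_t=x_0+\frac{\eps\delta^2}4\int_0^te^{4t'}\chi(e^{2t'})^2dt'+M_t+O(1),\qquad e^{2t}y_t=y_0+M'_t+O(\eps).
$$
Here $M,M'$ are martingales, stopped on leaving $\mathcal O$, with quadratic variation at most $C\eps$. By the exponential martingale inequality, with probability at least $1-4e^{-c\eps}$ both are bounded in modulus by $b\eps/(2e)$ on $[0,1/2]$. On this event, if $\eps$ and $C_4$ are large, we have $x_t\ge2$ and $|y_t|\le\frac34e^n$. So the process stays in $\mathcal O$, and $ex_{1/2}\ge b\eps$. It is therefore back in $\mathcal G$ at time $1/2$.

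Take $f=\sigma(x)$. By \eqref{odd} and the Markov property, $\cP_{j/2}f\ge(1-4e^{-c\eps})^j$ on $\mathcal G$ for all $j\in\mathbb N$. Hence there is $\eps_2$ such that ii) holds for $\eps\ge\eps_2$, with $K'=c/2$.

\smallskip
\emph{Step 2: small noise.}
On $\R^2$ let $V_0=-x\pa_x-y\pa_y$ and $a_\pm^2=G(x\mp2y)$, where $G(u)=1+e^{-u^2}$. Since $uG'(u)\le0$, we have $c_\pm=1+V_0\log a_\pm\ge1$. Put $R^2=x^2+y^2$. As $-G''(u)\ge2-Cu^2$, formula \eqref{S} gives, for $x\ge0$ and some $C_5\ge1$,
$$
\mathcal Sx=-\frac12\int_{2y-x}^{2y+x}G''(u)\,du\ge x(2-C_5R^2).
$$
The function $\mathcal S(xR^2)$ is odd in $x$ and its $x$-derivative is $O(1+R^2)$, so $|\mathcal S(xR^2)|\le C|x|(1+R^2)$. Let $F=x(1-C_5\eps R^2)$. Using $V_0x=-x$ and $V_0(xR^2)=-3xR^2$, we obtain
$$
(\cL+1-\eps)F\ge\eps x\big(1+C_5R^2-C\eps(1+R^2)\big)\ge0\qquad(x\ge0),
$$
provided $\eps\le\eps_1$, for some $\eps_1>0$. The process has moments of all orders, so $e^{(1-\eps)t}F(X_t)$, stopped at $T_0$, is a submartingale. The bounded function $f=x(1-C_5\eps R^2)^+$ is odd in $x$ and dominates $F$ on $\{x\ge0\}$. By \eqref{odd}, $\cP_tf\ge e^{-(1-\eps)t}F$ on $\{x>0\}$, and $F$ is positive at some points of this set.

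\smallskip
\emph{Step 3: the product.}
Multiply the diffusion fields of Step 2 by $\sqrt{\eps_1/\eps_2}$, and let the two systems run independently on $\R^3\times\R^2$. Then i) holds. For $\eps\le\eps_2$, Step 2 gives a function whose derivatives decay at rate at most $1-\eps\eps_1/\eps_2\le e^{-\eps\eps_1/\eps_2}$. For $\eps\ge\eps_2$ we use Step 1. So ii) holds with $K'=\min\{c/2,\eps_1/\eps_2\}$.
\end{proof}

\section{Appendix}

We prove here the interior estimate used in Proposition \ref{smooth}. The energy method is classical. We include it because the constant has to be uniform over a family of operators, with no bounds on higher time derivatives of the coefficients.

\begin{lemma}\label{interior}
Let $\mathcal F$ be a set of $d$-tuples $(U_1\dd U_d)$ of vector fields on $B_{2\eta}\subset\R^r$. Suppose that $\mathcal F$ is bounded in every $C^k$ and that $\sum_{\gamma\in\A^+_{m'}}\la\xi,U_{[\gamma]}\ra^2\ge c|\xi|^2$, with $m'$ and $c$ fixed. Let $U(t)\in\mathcal F$ depend smoothly on $t\in[0,a]$, and let $v$ be a smooth solution of $\pa_tv=\sum_iU_i(t)^2v$ on $[0,a]\times B_\eta$. Then
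$$
|D^kv(a,0)|\le C(\mathcal F,k,a)\sup|v| .
$$
\end{lemma}

\begin{proof}
Write $\|\cdot\|_s$ for the norm of the Sobolev space $H^s(\R^r)$. We use the following theorem of ter Elst and Robinson \cite{ER}. If finitely many fields with coefficients in $C_b^\infty(\R^r)$ satisfy a bracket inequality of the above form on all of $\R^r$, then there are $\sigma,C>0$ such that
\be\label{sub}
\|g\|_\sigma^2\le C\Big(\sum_i\|U_ig\|_0^2+\|g\|_0^2\Big)\qquad(g\in C_c^\infty(\R^r)).
\ee
For $g\in C_c^\infty(B_\eta)$, the estimate \eqref{sub} holds with the same $\sigma$ and $C$ for all members of $\mathcal F$. Otherwise, choose for each $n$ a member for which it fails with $\sigma=1/n$ and $C=n$. Multiply these members by a fixed function in $C_c^\infty(B_{2\eta})$ equal to $1$ on $B_{3\eta/2}$, translate them to disjoint balls, and add them. Adjoin the fields $\chi\pa_1\dd\chi\pa_r$, where $\chi\in C_b^\infty$ vanishes on the translates of $B_\eta$ and equals $1$ off the translates of $B_{3\eta/2}$. The resulting system contradicts the theorem.

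Let $\zeta,\zeta'\in C_c^\infty(B_\eta)$, with $\zeta'=1$ near the support of $\zeta$. For $s\ge0$ put $A=\zeta'(1-\sum_j\pa_j^2)^{s/2}\zeta$. Omitting the factor $\zeta'$ changes $A$ by a smoothing operator. The operators $A$, $[A,U_i]$ and $[[A,U_i],U_i]$ have order $s$, uniformly over $\mathcal F$, and they act on $v$ only through $\zeta'v$. Also
$$
AU_i^2=U_i^2A+2U_i[A,U_i]+[[A,U_i],U_i].
$$
Integration by parts, Young's inequality and \eqref{sub} therefore give
$$
\frac d{dt}\|Av\|_0^2\le-\sum_i\|U_iAv\|_0^2+C\|\zeta'v\|_s^2\le-c\|\zeta v\|_{s+\sigma}^2+C\|\zeta'v\|_s^2 .
$$
Multiply by a cutoff in time and integrate. For $0\le t_1<t_2<a$ we obtain
$$
\|\zeta v(a)\|_s^2+\int_{t_2}^a\|\zeta v\|_{s+\sigma}^2\,dt\le C\int_{t_1}^a\|\zeta'v\|_s^2\,dt .
$$
Starting from $s=0$, finitely many applications with nested cutoffs and intervals bound any Sobolev norm of $v(a,\cdot)$ near the origin by $C\sup|v|$. The Sobolev embedding theorem completes the proof.
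\end{proof}

\end{document}
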